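\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\coker}{coker}

\title{The Casson invariant bound for the geometric genus beyond almost rational graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

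\begin{abstract}
A conjecture of N\'emethi and Nicolaescu predicts that the geometric genus of a normal surface singularity with integral homology sphere link is at most the normalized Casson invariant of the link. This is known for almost rational graphs, that is, for graphs with one bad vertex. We prove it for all analytic structures and any number of bad vertices, provided that the bad vertices are equal or adjacent to a single vertex. For these links we obtain one inequality of the Casson Invariant Conjecture, and we show that singularities of splice type have maximal geometric genus. The conjecture for arbitrary graphs is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,0)$ be a complex normal surface singularity with link $M$, and let $\cT$ be the dual graph of a good resolution, with vertex set $\cV$ and canonical cycle $K$. The geometric genus $p_g$ is not determined by $M$, and a basic problem is to find its largest value on a fixed topological type. If $M$ is an integral homology sphere, the natural candidate for an upper bound is
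\begin{equation}\label{eq:casson}
\s(\cT)=-\lambda(M)-\frac{K^2+|\cV|}{8}.
\end{equation}
Here $\lambda$ is the Casson invariant, normalized by $\lambda(\Sigma(2,3,5))=-1$.

The Casson Invariant Conjecture of Neumann and Wahl \cite{NW1} asserts that $p_g=\s(\cT)$ for complete intersections. N\'emethi and Nicolaescu \cite{NN} extended $\s(\cT)$ to rational homology spheres using the Seiberg--Witten invariant, and conjectured that $p_g\le\s(\cT)$ for every analytic structure. Luengo, Melle and N\'emethi \cite{LMN} found counterexamples with $H_1(M,\Z)\neq0$. The following case remains.

\begin{conjecture*}[N\'emethi--Nicolaescu]
If $M$ is an integral homology sphere, then $p_g(X,0)\le \s(\cT)$.
\end{conjecture*}

A subset of $\cV$ is called a set of \emph{bad vertices} if $\cT$ becomes rational when their Euler numbers are made sufficiently negative. N\'emethi \cite{N1} proved the inequality when one bad vertex suffices; such graphs are called \emph{almost rational}. N\'emethi and Okuma \cite{NO1} proved equality for singularities of splice type. Their graphs may have many bad vertices, but the analytic structure is a special one.

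For arbitrary analytic structures one has the upper bounds given by computation sequences and path lattice cohomology \cite{N2,NS}. These can exceed $\s(\cT)$ as soon as there are two bad vertices. For the graph studied in \cite{NO2} the best path bound is $4$ while $\s(\cT)=3$, and the value $4$ is excluded there by a direct analysis of that graph.

\subsection{}
Let $v\in\cV$. Denote by $\cT_1,\dots,\cT_\nu$ the connected components of $\cT\setminus v$, and by $u_i$ the neighbour of $v$ in $\cT_i$. We call $v$ a \emph{centre} if each $\cT_i$ becomes rational when the Euler number of $u_i$ is made sufficiently negative.

This holds whenever $v$ and its neighbours form a set of bad vertices. It holds, for instance, if every node of $\cT$ is equal or adjacent to $v$. In particular, every tree of diameter at most four has a centre. The number of branches $\cT_i$ is arbitrary, and they need not be rational.

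\begin{theorem*}[A]
Let $(X,0)$ be a normal surface singularity with integral homology sphere link. Assume that the graph $\cT$ of some good resolution has a centre $v$.

(a) One has
$$p_g(X,0)\le-\lambda(M)-\frac{K^2+|\cV|}{8}.$$

(b) Let $(X_i,0)$ be the singularity obtained by contracting $\cT_i$. If equality holds in (a), then for every $i$ we have $p_g(X_i,0)=\s(\cT_i)$, and $\det(\cT_i)$ times the image of $E_v$ is a Cartier divisor on $(X_i,0)$.
\end{theorem*}

This has the following consequences.

\begin{theorem*}[B]
Let $\cT$ be the graph of an integral homology sphere link $M$, and assume that it has a centre.

(a) The Milnor fibre $F$ of any complete intersection singularity with link $M$ satisfies $\sigma(F)\ge 8\lambda(M)$.

(b) If $M$ satisfies the semigroup conditions of \cite{NW2}, then the maximum of $p_g$ over all analytic structures is $\s(\cT)$. It is attained by the singularities of splice type.
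\end{theorem*}

The proof filters functions by their vanishing order $k$ along $E_v$. A computation sequence estimates each graded piece separately, and so it has to allow all of them to be as special as possible at the same time. We show instead that, for $k$ in a fixed residue class, the pieces are controlled by an algebraic family over a projective line. Every jump of cohomology is then a zero of a single determinant, and we bound the degree of this determinant.

Partial resolutions and periodic constants were used to compute $p_g$ by Okuma \cite{O} and in \cite{NO1}. Our determinant is modelled on the polynomial tau functions of rational cuspidal curves \cite{SW,W}, and on the use of the Pl\"ucker formula in \cite{EH}. The splitting of the coefficients of the topological Poincar\'e series along the branches of a vertex follows L\'aszl\'o and Nagy \cite[\S8]{LN}.

\subsection{}
Section \ref{s:prel} collects the results that we quote. In section \ref{s:top} we express $\s(\cT)$ as a value of a function $\Psi$ and show that $\Psi$ is monotone. In section \ref{s:fam} we attach coherent sheaves on $\PP^1$ to the analytic structure of a branch. Section \ref{s:proof} bounds $p_g$ by the value of $\Psi$ on the ranks and degrees of these sheaves, and proves both theorems. Section \ref{s:ex} contains examples and comments on the hypotheses.

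\section{Preliminaries}\label{s:prel}

\subsection{Resolution graphs}
All graphs are negative definite trees of rational curves. We write $L$ for the lattice with basis $\{E_w\}_{w\in\cV}$, and $l_w$ for the coefficients of a cycle $l$. The dual lattice $L'$ has the basis $E_w^*$ defined by $(E^*_w,E_{w'})=-\delta_{ww'}$. The valency of $w$ is $\delta_w$. We denote by $\det(\cT)$ the determinant of minus the intersection matrix, with $\det(\emptyset)=1$.

All coefficients of $E_w^*$ are positive, and
$$(E^*_w)_w=\det(\cT\setminus w)/\det(\cT).$$
The link is an integral homology sphere if and only if $\det(\cT)=1$.

We put $n_+=\max(n,0)$ and $\binom n2=n(n-1)/2$ for every $n\in\Z$. The coefficient of $x^n$ in a series $f$ is denoted by $[x^n]f$.

\subsection{Rational singularities}\label{ss:rat}
Connected subgraphs of rational graphs are rational. On a resolution of a rational singularity, a line bundle of nonnegative degree on every exceptional curve is globally generated \cite[Theorem 12.1]{Li}. Moreover, $h^1$ of any line bundle depends only on the graph and on its Chern class, see \cite{N4}.

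On any resolution $H^2$ of a coherent sheaf vanishes. Therefore
\begin{equation}\label{eq:gg}
H^1(\cF)=0\ \text{ and }\ \cL\text{ globally generated}\quad\Longrightarrow\quad H^1(\cF\otimes\cL)=0,
\end{equation}
since $\cF\otimes\cL$ is a quotient of a sum of copies of $\cF$. For a rational singularity this applies to $\cF=\cO(-E_u)$, because $H^1(\cO)=0$ and $H^0(\cO)\to H^0(\cO_{E_u})$ is onto.

\subsection{Topological Poincar\'e series and the surgery formula}
The topological Poincar\'e series is
$$\sum_{l'\in L'}z(l')\mathbf t^{l'}=\prod_w(1-\mathbf t^{E_w^*})^{\delta_w-2}.$$
Equivalently,
\begin{equation}\label{eq:z}
z(l')=\prod_{w\in\cV}[x^{-(l',E_w)}](1-x)^{\delta_w-2}.
\end{equation}
For a rational singularity it coincides with the analytic Poincar\'e series \cite{N3}. We use this in the form recorded in \cite[\S2.7]{LN}: for $l'\in L'$ and $u\in\cV$,
\begin{equation}\label{eq:ZP}
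\sum_{l\in L,\ l\ge0,\ l_u=0}z(l'+l)=\dim\frac{H^0(\cO(-l'))}{H^0(\cO(-l'-E_u))}.
\end{equation}

For $v\in\cV$ put $Z_v(t)=\sum_{l\in L}z(l)t^{l_v}=\sum_{k\ge0}z_kt^k$. If $z_k$ agrees with a quasipolynomial $p(k)$ for large $k$, then the \emph{periodic constant} of $Z_v$ is
$$\pc(Z_v)=\sum_{k\ge0}\big(z_k-p(k)\big).$$

For a graph of any determinant, $\s(\cT)$ denotes the canonical normalized Seiberg--Witten invariant. It vanishes for rational graphs, and it equals \eqref{eq:casson} if $\det(\cT)=1$, see \cite{NN,N1}. The surgery formula of Braun and N\'emethi \cite{BN} states that
\begin{equation}\label{eq:surg}
\s(\cT)=\pc(Z_v)+\sum_i\s(\cT_i),
\end{equation}
where the $\cT_i$ are the components of $\cT\setminus v$.

\section{The normalized Casson invariant of a graph with a centre}\label{s:top}

\subsection{The combinatorics of one branch}\label{ss:branch}
Let $\cB$ be a graph which becomes rational when the Euler number of a vertex $u$ is made sufficiently negative. Then the components of $\cB\setminus u$ are rational. Put
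$$d=\det(\cB),\qquad a=\det(\cB\setminus u).$$
For $n\in\Z$ let $l(n)$ be the smallest integral cycle on $\cB$ with $l(n)_u=n$ and $(l(n),E_w)\le0$ for all $w\ne u$, cf.\ \cite{N1}. It does not depend on $E_u^2$. Set
$$N(n)=-(l(n),E_u).$$
The cycle $dE_u^*$ is integral and has $u$-coefficient $a$. Hence $l(n+a)=l(n)+dE_u^*$ and $l(n)\ge(nd/a)E_u^*$. It follows that
\begin{equation}\label{eq:N}
N(0)=0,\qquad N(n+a)=N(n)+d,\qquad N(n)\le nd/a .
\end{equation}

\begin{lemma}\label{lem:coef}
For $n,k\in\Z$ and $j\in\{0,1\}$ put
$$\gamma_j(n,k)=\sum_{l\in L(\cB),\ l_u=n}[x^{-(l,E_u)-k}](1-x)^{\delta_u-2+j}\prod_{w\ne u}[x^{-(l,E_w)}](1-x)^{\delta_w-2},$$
with the valencies taken in $\cB$. Then $\gamma_0(n,k)=(N(n)-k+1)_+$. Moreover, $\gamma_1(n,k)$ is $1$ if $N(n)\ge k$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\gamma_1(n,k)=\gamma_0(n,k)-\gamma_0(n,k+1)$, it is enough to treat $\gamma_0$. Neither side changes if we decrease $E_u^2$ by $q$ and increase $k$ by $qn$. So we may assume that $\cB$ is rational.

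Only cycles $l\ge l(n)$ contribute. Thus $\gamma_0(n,k)$ is the left hand side of \eqref{eq:ZP} for $l'=l(n)-kE_u^*$. The bundle $\cO(-l')$ has degree $N(n)-k$ on $E_u$, and nonnegative degree on the other curves. If $N(n)<k$, all of its sections vanish on $E_u$. Otherwise it is globally generated, and by \eqref{eq:gg} the restriction of its sections to $E_u$ is onto.
\end{proof}

For $0\le k\le d$ define
\begin{equation}\label{eq:top}
\rho^{top}_k=\sum_{n\ge0}(k-1-N(n))_+,\qquad G_k=\{n\ge0: N(n)<k\},\qquad e^{top}_k=\sum_{n\in G_k}n .
\end{equation}
Note that $|G_k|=\rho^{top}_{k+1}-\rho^{top}_k$ for $k<d$. By Lemma \ref{lem:coef}, the series $Z_u$ of $\cB$ has coefficients $(N(n)+1)_+$. Hence \eqref{eq:surg} gives
\begin{equation}\label{eq:sB}
\s(\cB)=\rho_0^{top}.
\end{equation}

We call a system of integers $(\rho_0,\dots,\rho_d;\,e_0,\dots,e_{d-1})$ \emph{admissible} if
\begin{equation}\label{eq:adm}
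\rho_d-\rho_0=\sum_{n=0}^{a-1}(d-1-N(n)),\qquad \sum_{k=0}^{d-1}e_k=a\rho_0+\sum_{n=0}^{a-1}n\,(d-1-N(n)).
\end{equation}
The system $(\rho^{top};e^{top})$ is admissible. Indeed, put $f_k(n)=(k-1-N(n))_+$. Then
$$\sum_{k<d}e_k^{top}=\sum_{n\ge0}n\,\big(f_d(n)-f_0(n)\big).$$
By \eqref{eq:N} we have $f_d(n+a)=f_0(n)$, and $f_d(n)=d-1-N(n)$ for $n<a$. These give both identities.

\subsection{The function $\Psi$}\label{ss:psi}
From now on $\det(\cT)=1$ and $v$ is a centre. The objects of \ref{ss:branch} associated with $(\cT_i,u_i)$ carry the index $i$. Put $b=-E_v^2$ and $D=\prod_id_i$. Expanding the determinant at $v$ gives
\begin{equation}\label{eq:det}
bD-\sum_ia_iD/d_i=1 .
\end{equation}
In particular, the $d_i$ are pairwise coprime.

Write $k\in\Z$ as
$$k=r+Dm=r_i+d_i\kappa_i,\qquad 0\le r<D,\quad 0\le r_i<d_i .$$
For fixed $r$, the residue $r_i$ is fixed and $\kappa_i$ is a nonconstant affine function of $m$. By \eqref{eq:det},
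\begin{equation}\label{eq:c}
bk-\sum_ia_i\kappa_i=c_r+m,\qquad\text{where}\quad c_r=\frac rD+\sum_i\frac{a_ir_i}{d_i}\in\Z_{\ge0}.
\end{equation}

Given an admissible system for each branch, put $g_{i,k}=\rho_{i,k+1}-\rho_{i,k}$ and $g(r)=\sum_ig_{i,r_i}$. Define
\begin{equation}\label{eq:psi}
\begin{split}
\Psi_r&=\sum_ie_{i,r_i}+\sum_{i<j}g_{i,r_i}g_{j,r_j}-c_r\,g(r)+\binom{c_r+1}2\\
&=\sum_i\Big(e_{i,r_i}-\binom{g_{i,r_i}}2\Big)+\binom{g(r)-c_r}2,
\end{split}
\end{equation}
and
$$\Psi(\rho;e)=\sum_i\rho_{i,0}+\sum_{r=0}^{D-1}\Psi_r .$$

\begin{proposition}\label{prop:top}
$\Psi(\rho^{top};e^{top})=\s(\cT)$.
\end{proposition}

\begin{proof}
Sum \eqref{eq:z} over the cycles with $l_v=k$, first fixing the coefficients $n_i=l_{u_i}$. The branch $\cT_i$ contributes the factor $\gamma_1(n_i,k)$. By Lemma \ref{lem:coef},
$$z_k=\sum_{(n_i):\ N_i(n_i)\ge k}[x^{bk-\sum n_i}](1-x)^{\nu-2}\qquad(k\in\Z).$$
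By \eqref{eq:N}, the condition $N_i(n_i)\ge k$ means that $n_i-a_i\kappa_i\in\Z_{\ge0}\setminus G_{i,r_i}$. Therefore
$$z_k=[x^{c_r+m}]\frac{\Delta_r(x)}{(1-x)^2},\qquad \Delta_r(x)=\prod_i\Big(1+(x-1)\sum_{n\in G_{i,r_i}}x^n\Big).$$

Write $\Delta_r=1+g(r)(x-1)+(x-1)^2\sum_jq_jx^j$. Then
$$\sum_jq_j=\sum_ie^{top}_{i,r_i}+\sum_{i<j}g_{i,r_i}g_{j,r_j}.$$
Also, $z_k=j+1-g(r)+q_j$ whenever $j=c_r+m\ge0$. Since $z_k=0$ for $k<0$, we get $q_j=g(r)-1-j$ for $0\le j<c_r$. So the residue class $r$ contributes $\sum_{j\ge c_r}q_j=\Psi_r$ to $\pc(Z_v)$. Now apply \eqref{eq:surg} and \eqref{eq:sB}.
\end{proof}

Although each $\Psi_r$ is quadratic, the function $\Psi$ is affine and increasing.

\begin{proposition}\label{prop:mono}
Put $w_i=1/d_i+Da_i/d_i^2>0$. For all admissible systems,
$$\Psi(\rho;e)=\s(\cT)-\sum_iw_i\sum_{k=0}^{d_i-1}\big(\rho^{top}_{i,k}-\rho_{i,k}\big).$$
\end{proposition}

\begin{proof}
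We write $\equiv$ for equality up to terms which depend only on $\cT$. By the Chinese remainder theorem, $r\mapsto(r_i)_i$ is a bijection onto the set of all tuples of residues. Hence \eqref{eq:adm} gives
$$\sum_rg_{i,r_i}g_{j,r_j}\equiv0\quad(i\ne j),\qquad \sum_re_{i,r_i}\equiv\frac{Da_i}{d_i}\,\rho_{i,0}.$$

By \eqref{eq:c}, the sum of $c_r$ over those $r$ with $r_i=k$ is $w_ik$ plus a number independent of $k$. Summation by parts and \eqref{eq:adm} now give
$$\sum_rc_r\,g_{i,r_i}\equiv w_i\sum_{k=0}^{d_i-1}k\,(\rho_{i,k+1}-\rho_{i,k})\equiv w_i\Big(d_i\rho_{i,0}-\sum_{k=0}^{d_i-1}\rho_{i,k}\Big).$$
Since $w_id_i=1+Da_i/d_i$, we obtain $\Psi\equiv\sum_iw_i\sum_{k<d_i}\rho_{i,k}$. The constant is determined by Proposition \ref{prop:top}.
\end{proof}

\section{Sheaves on the projective line associated with a branch}\label{s:fam}

Let $\tX$ be the resolution with graph $\cT$, and put $C=E_v$. In this section we fix a branch $(\cB,u)=(\cT_i,u_i)$ and omit the index $i$ from its numerical data.

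Take a small neighbourhood of the curves of $\cB$, and let $\pi$ be the contraction of the curves of $\cB\setminus u$. Denote the resulting normal surface by $Y_i$, and the image of $E_u$ by $E$. The singular points of $Y_i$ are rational, so $h^1(\cO_{Y_i})=p_g(X_i,0)$. The curves $C$ and $E$ meet transversally at a smooth point $p$. We choose coordinates there with $E=\{y=0\}$ and $C=\{z=0\}$.

\subsection{The formal neighbourhood of $E$}

\begin{lemma}\label{lem:layer}
The curve $E$ is isomorphic to $\PP^1$. For every $n\in\Z$, the sheaf
$$\mathcal N_n=\cO_{Y_i}(-nE)/\cO_{Y_i}(-(n+1)E)$$
is a line bundle of degree $N(n)$ on $E$.
\end{lemma}

\begin{proof}
The minimality of $l(n)$ gives
$$\pi_*\cO(-l(n))=\cO_{Y_i}(-nE),\qquad \pi_*\cO(-l(n)-E_u)=\cO_{Y_i}(-(n+1)E).$$
It is therefore enough to show that $R^1\pi_*\cO(-l(n)-E_u)=0$. Indeed, then $\mathcal N_n=\pi_*\cO_{E_u}(-l(n))$, and the case $n=0$ shows that $E\cong E_u$.

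Let $V$ be a neighbourhood of the curves of one component of $\cB\setminus u$. By \ref{ss:rat}, the number $h^1(V,\cO(-E_u))$ is topological. We may compute it inside the resolution of a rational singularity whose graph is obtained from $\cB$ by decreasing $E_u^2$. There $H^1(\cO(-E_u))=0$, so $H^1$ also vanishes on every effective cycle. Thus $H^1(V,\cO(-E_u))=0$. Since $\cO(-l(n))$ is globally generated on $V$, we conclude by \eqref{eq:gg}.
\end{proof}

Using algebraic sections on the thickenings of $E$, put
$$B_{\ge n}=\varprojlim_{n'}H^0\big(E\setminus p,\ \cO(-nE)/\cO(-n'E)\big),\qquad B=\bigcup_nB_{\ge n}.$$
Expansion at $p$ embeds the ring $B$ into $\C((z))((y))$. Since $E\setminus p$ is affine, $B_{\ge n}/B_{\ge n+1}=H^0(E\setminus p,\mathcal N_n)$. Taking the coefficient of $y^n$ identifies this space with a subspace $B_n\subset\C((z))$.

The kernel and the cokernel of
\begin{equation}\label{eq:diag}
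B_n\longrightarrow\C((z))/z^k\C[[z]]
\end{equation}
are $H^0$ and $H^1$ of $\mathcal N_n(-kp)$. So this map is injective if $N(n)<k$, and its cokernel has dimension $(k-1-N(n))_+$. The same \v Cech computation on the thickenings of $E$, together with the theorem on formal functions, gives
\begin{equation}\label{eq:cech}
H^1(Y_i,\cO(-kC-nE))=\coker\Big(B_{\ge n}/B_{\ge n'}\to\bigoplus_{n\le j<n'}y^j\,\C((z))/z^k\C[[z]]\Big)
\end{equation}
as soon as $N(j)\ge k-1$ for all $j\ge n'$.

The bundles $\mathcal N_a$ and $\mathcal N_{-a}$ have degrees $d$ and $-d$, so multiplication makes them dual to each other. Take a section of $\mathcal N_a$ with divisor $d\cdot p$, and lift it to $\varepsilon\in B_{\ge a}$. By completeness $\varepsilon$ is a unit of $B$, and $\varepsilon B_{\ge n}=B_{\ge n+a}$. After multiplying $z$ by a unit of $\C\{z\}$, we have
\begin{equation}\label{eq:eps}
\varepsilon=y^az^d\,\Phi,\qquad \Phi\in1+y\,\C((z))[[y]].
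\end{equation}

\subsection{Interpolation}
Let $\kappa$ be the affine coordinate on an auxiliary line $\PP^1$. We identify the sections of $\cO(j)$ with the polynomials in $\kappa$ of degree at most $j$. The fibre of a sheaf $\cF$ at a point $\kappa$ is written $\cF|_\kappa$.

In the series
$$\Phi^\kappa=\sum_{j\ge0}\binom\kappa j(\Phi-1)^j,$$
the coefficient of $y^j$ is a polynomial in $\kappa$ of degree at most $j$. Fix $n_1>a$ such that $N(n)\ge d$ for all $n\ge n_1-a$. Choose linear liftings $B_n\to B_{\ge n}$. Lifting and then multiplying by $\Phi^\kappa$ defines, for $0\le k\le d$, a morphism of quasi-coherent sheaves on $\PP^1$:
\begin{equation}\label{eq:map}
\bigoplus_{0\le n<n_1}\cO(n)\otimes B_n\longrightarrow\bigoplus_{0\le n<n_1}\cO(n)\otimes y^n\,\C((z))/z^k\C[[z]] .
\end{equation}
It is triangular with respect to $n$, and its diagonal blocks are the maps \eqref{eq:diag}.

Let $\cH_k$ be its cokernel. A change of the liftings is a triangular automorphism of the source, so it does not affect $\cH_k$. Nor does adding or removing top layers whose diagonal blocks are onto. By triangularity,
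\begin{equation}\label{eq:quot}
\cH_k\ \text{ is a quotient of }\ \bigoplus_{n\ge0}\cO(n)^{\oplus(k-1-N(n))_+}.
\end{equation}
In particular, $\cH_k$ is coherent.

For $0\le k<d$ define $\cQ_k$ by the natural exact sequence
\begin{equation}\label{eq:Q}
0\to\cQ_k\to\cH_{k+1}\to\cH_k\to0 .
\end{equation}
By construction we have a surjection
\begin{equation}\label{eq:jets}
\bigoplus_{0\le n<n_1}\cO(n)\,y^nz^k\longrightarrow\cQ_k .
\end{equation}

Let $\kappa$ be an integer. Multiplication by $y^{a\kappa}z^{d\kappa}$ turns $\Phi^\kappa B_{\ge0}$ into $\varepsilon^\kappa B_{\ge0}=B_{\ge a\kappa}$. Hence, by \eqref{eq:cech},
\begin{equation}\label{eq:fibre}
\cH_k|_\kappa\cong H^1\big(Y_i,\cO(-(k+d\kappa)C-a\kappa E)\big).
\end{equation}
Let $\cL$ be the line bundle in this formula, and assume $k<d$. Use the frame $y^{a\kappa}z^{k+d\kappa}$ of $\cL$ at $p$. Up to sign, the connecting map $H^0(\cL|_{C\cap Y_i})\to H^1(\cL(-C))$ is then the composition
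\begin{equation}\label{eq:conn}
\C\{y\}\to\C\{y\}/(y^{n_1})\to\cQ_k|_\kappa\to\cH_{k+1}|_\kappa ,
\end{equation}
whose middle arrow is the fibre of \eqref{eq:jets}.

\subsection{Ranks and degrees}
Put
$$\rho_k=\rk\cH_k,\qquad e_k=\deg\cQ_k,$$
where the degree includes the length of the torsion subsheaf. Thus $g_k=\rk\cQ_k$.

\begin{proposition}\label{prop:adm}
The system $(\rho;e)$ is admissible, and $\rho_k\le\rho_k^{top}$ for all $k$.
\end{proposition}

\begin{proof}
The inequality follows from \eqref{eq:quot}.

Let $\tau$ be the automorphism $\kappa\mapsto\kappa+1$ of $\PP^1$. For $k=d$, consider the subcomplex of \eqref{eq:map} formed by the layers $n\ge a$. Since
$$\Phi^\kappa\varepsilon=y^az^d\,\Phi^{\kappa+1},$$
its cokernel is $\tau^*\cH_0\otimes\cO(a)$. The quotient complex consists of the layers $n<a$. Its diagonal blocks are injective, because $N(n)<d$ there. We obtain an exact sequence
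\begin{equation}\label{eq:shift}
0\to\tau^*\cH_0\otimes\cO(a)\to\cH_d\to\mathcal G\to0,
\end{equation}
where $\mathcal G$ is a successive extension of the vector bundles $\cO(n)^{\oplus(d-1-N(n))}$, $0\le n<a$.

By \eqref{eq:Q} we have $\sum_ke_k=\deg\cH_d-\deg\cH_0$. Taking ranks and degrees in \eqref{eq:shift} now gives \eqref{eq:adm}.
\end{proof}

The genus $p_g(X_i,0)=\dim\cH_0|_0$ may exceed the generic value $\rho_0$. The excess is detected at negative values of the parameter. For $k=k'+d\kappa\in\Z$ with $0\le k'<d$, put
$$t(k)=\dim\cQ_{k'}|_\kappa-g_{k'}\ge0.$$

\begin{lemma}\label{lem:neg}
$p_g(X_i,0)\le\rho_0+\sum_{k<0}t(k)$.
\end{lemma}

\begin{proof}
Put $J(k)=\dim\cH_{k'}|_\kappa-\rho_{k'}$. Since $\mathcal G$ is locally free, \eqref{eq:shift} shows that the same formula is valid when $k'=d$. Taking fibres in \eqref{eq:Q} is right exact, so
$$J(k+1)\le J(k)+t(k).$$
Finally, $J(k)=0$ for $k\ll0$, and $J(0)=p_g(X_i,0)-\rho_0$.
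\end{proof}

\section{The bound for the geometric genus}\label{s:proof}

We restore the index $i$, and write $E_i$ and $p_i$ for the curve and the point of section \ref{s:fam}. The main step is the following.

\subsection{The statement}

\begin{proposition}\label{prop:main}
For the systems of Proposition \ref{prop:adm} one has $p_g(X,0)\le\Psi(\rho;e)$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The filtration along the centre}
Let $Y'$ be obtained from $\tX$ by contracting all the graphs $\cT_i\setminus u_i$. Let $\varphi:Y'\to Y$ be the further contraction of the curves $E_i$. The Leray spectral sequence gives
$$p_g(X,0)\le h^1(\cO_Y)+\sum_ip_g(X_i,0).$$

For $k\ge0$ let $\mathcal I_k\subset\cO_Y$ be the ideal of functions vanishing to order at least $k$ along $C$, and put $\cF_k=\mathcal I_k/\mathcal I_{k+1}$. The group $H^1(\cO_Y)$ injects into $H^1(\cO_{\tX})$. The map $H^1(\mathcal I_{Dm})\to H^1(\cO_{\tX})$ factors through $H^1(\cO_{\tX}(-mE_v^*))$, so it is zero for $m\gg0$. Consequently
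\begin{equation}\label{eq:leray}
p_g(X,0)\le\sum_ip_g(X_i,0)+\sum_{k\ge0}h^1(\cF_k).
\end{equation}

With the notation of \ref{ss:psi}, put
$$\cL_k=\cO_{Y'}\Big(-kC-\sum_ia_i\kappa_iE_i\Big).$$
Suppose that a function on $Y_i$ has order at least $k$ along $C$ and order $n$ along $E_i$. Then $N_i(n)\ge k$ by Lemma \ref{lem:layer}, so $n\ge a_i\kappa_i$ by \eqref{eq:N}. Hence $\varphi_*\cL_k=\mathcal I_k$ and $\varphi_*\cL_k(-C)=\mathcal I_{k+1}$. It follows that $\cF_k$ is the kernel of the connecting map
$$\varphi_*(\cL_k|_C)\to R^1\varphi_*\cL_k(-C).$$

By \eqref{eq:c} the bundle $\cL_k|_C$ has degree $c_r+m\ge0$, so its $H^1$ vanishes. By \eqref{eq:conn}, the image of the connecting map is a quotient of $\bigoplus_i\cQ_{i,r_i}|_{\kappa_i}$. Therefore
\begin{equation}\label{eq:h1F}
h^1(\cF_k)\le\dim\coker\Big(H^0(\cL_k|_C)\to\bigoplus_i\cQ_{i,r_i}|_{\kappa_i}\Big).
\end{equation}

\subsection{The determinant}
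Fix $r$, and abbreviate $g_i=g_{i,r_i}$ and $g=g(r)$. Regard $m$ as the affine coordinate of $\PP^1$. Let $\mathcal R_i$ be the pullback of $\cQ_{i,r_i}$ by the affine automorphism $m\mapsto\kappa_i$. It has rank $g_i$ and degree $e_{i,r_i}$. By \eqref{eq:jets} it is a quotient of $\bigoplus_{n<n_1}\cO(n)y^n$.

Choose a point $P\in C$ different from the $p_i$. Let $\xi$ be an affine coordinate on $C\setminus P$, and let $s$ be a section of $\cO_C(-C)$ with divisor $bP$. For $m\ge0$, the sections of $\cL_k|_C$ are
$$q(\xi)\,s^k\prod_j(\xi-\xi(p_j))^{a_j\kappa_j},\qquad q\in\C[\xi],\quad \deg q\le c_r+m .$$

All the exponents are affine functions of $m$. So, in the frame $y^{a_i\kappa_i}z^k$ at $p_i$, such a section is a nonzero constant times
\begin{equation}\label{eq:U}
q\cdot U_i\,V_i^{\,m},\qquad U_i,V_i\in1+y\,\C\{y\}.
\end{equation}
Here $U_i$ and $V_i$ do not depend on $m$. The constant depends only on $i$ and $m$, so dropping it changes neither the kernel nor the dimension of the cokernel in \eqref{eq:h1F}.

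If $q$ vanishes to order $j$ at $p_i$, then the coefficient of $y^n$ in \eqref{eq:U} is a polynomial in $m$ of degree at most $n-j$. Thus $q$ defines a global section of $\mathcal R_i$ which vanishes to order at least $j$ at $m=\infty$. Restricting to the polynomials of degree less than $g$, we get a morphism
$$\theta_r:\ \C[\xi]_{<g}\otimes\cO_{\PP^1}\longrightarrow\bigoplus_i\mathcal R_i$$
between two sheaves of rank $g$.

\begin{lemma}\label{lem:theta}
For a general point $P$, the cokernel of $\theta_r$ is a torsion sheaf. Its length on $\PP^1\setminus\{\infty\}$ is at most
$$\sum_i\Big(e_{i,r_i}-\binom{g_i}2\Big).$$
\end{lemma}

\begin{proof}
Choose an integer $m_0\ge\nu n_1$ at which all the $\mathcal R_i$ are locally free; we take the same $n_1$ for all branches. For $k=r+Dm_0$, the sections of $\cL_k|_C$ realize all jets of order less than $n_1$ at the points $p_i$. So the map in \eqref{eq:h1F} is onto. Its kernel $W$ has dimension $c_r+m_0+1-g$ and does not depend on $P$.

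In characteristic zero the Wronskian of $W$ is not identically zero. Hence, for general $P$, no nonzero element of $W$ vanishes at $P$ to order at least $\dim W$. A section with $\deg q<g$ does vanish to that order. So $\theta_r$ is an isomorphism at $m_0$. It follows that $\theta_r$ is injective, and that its cokernel has total length $\sum_ie_{i,r_i}$.

It remains to show that the length at $\infty$ is at least $\sum_i\binom{g_i}2$. This length is at least the order at $\infty$ of the determinant of the induced map to $\bigoplus_i\mathcal R_i/\text{torsion}$. Expand this determinant by Laplace's rule along the summands. Each term is a product over $i$, and its $i$-th factor is the exterior product of the sections of $\mathcal R_i/\text{torsion}$ defined by $g_i$ linearly independent polynomials.

After a constant linear change, these polynomials vanish at $p_i$ to orders at least $0,1,\dots,g_i-1$. So the $i$-th factor vanishes at $\infty$ to order at least $\binom{g_i}2$.
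\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
For $k=r+Dm\in\Z$, let $\ell(k)$ be the length of $\coker\theta_r$ at the point $m$. It bounds the dimension of the cokernel of the fibre of $\theta_r$ at $m$.

For $k\ge0$, compare the polynomials of degree at most $c_r+m$ with those of degree less than $g(r)$. By \eqref{eq:h1F},
$$h^1(\cF_k)\le\ell(k)+(g(r)-1-c_r-m)_+ .$$
For $k<0$ we only use that the source of $\theta_r$ is free of rank $g(r)$. This gives
$$\sum_it_i(k)\le\ell(k).$$

Combining these estimates with \eqref{eq:leray} and Lemma \ref{lem:neg}, we obtain
$$p_g(X,0)\le\sum_i\rho_{i,0}+\sum_{r=0}^{D-1}\Big(\sum_{m\in\Z}\ell(r+Dm)+\sum_{m\ge0}(g(r)-1-c_r-m)_+\Big).$$
The first inner sum is bounded by Lemma \ref{lem:theta}. The second is at most $\binom{g(r)-c_r}2$. By \eqref{eq:psi}, the bracket is at most $\Psi_r$. \qed

\subsection{Proof of Theorem (A)}
Propositions \ref{prop:main}, \ref{prop:mono} and \ref{prop:adm} give
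\begin{equation}\label{eq:final}
p_g(X,0)\le\s(\cT)-\sum_iw_i\sum_{k=0}^{d_i-1}\big(\rho^{top}_{i,k}-\rho_{i,k}\big)\le\s(\cT).
\end{equation}
This proves (a).

Assume that equality holds. Then $\rho_{i,0}=\rho^{top}_{i,0}$, so by \eqref{eq:quot} every fibre of $\cH_{i,0}$ has dimension $\rho^{top}_{i,0}=\s(\cT_i)$. At $\kappa=0$ this says that $p_g(X_i,0)=\s(\cT_i)$.

At $\kappa=1$ it says that $h^1(\cL)=\rho_{i,0}^{top}$ for $\cL=\cO_{Y_i}(-d_iC-a_iE_i)$. On the other hand, \eqref{eq:diag} and \eqref{eq:cech} give $h^1(\cL(-E_i))\le\rho_{i,0}^{top}$. Since $\cL|_{E_i}$ is trivial, the map $H^0(\cL)\to H^0(\cL|_{E_i})=\C$ must be onto. Hence $\cL$ is trivial near $E_i$, and $d_iC$ is principal on $(X_i,0)$. \qed

\subsection{Proof of Theorem (B)}
By the formulae of Laufer and Durfee, see \cite{D,NW2}, a complete intersection with link $M$ satisfies
$$\sigma(F)=-8p_g-(K^2+|\cV|).$$
Thus (a) is a restatement of Theorem (A)(a).

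Under the semigroup conditions, singularities of splice type with link $M$ exist \cite{NW2}. They have $p_g=\s(\cT)$ by \cite{NO1}. Together with Theorem (A), this proves (b). \qed

\section{Examples and the role of the hypotheses}\label{s:ex}

\subsection{Prescribing the branches}
Take any finite collection of rooted graphs as in \ref{ss:branch}, with the $d_i$ pairwise coprime and $\gcd(a_i,d_i)=1$. It occurs among the branches at a centre of a unimodular graph.

Indeed, by the Chinese remainder theorem we can choose $d_0\ge2$ such that $D=d_0\prod_id_i$ satisfies $a_iD/d_i\equiv-1\pmod{d_i}$ for all $i\ge1$. Choose $0<a_0<d_0$ satisfying the same congruence for $i=0$. Add a string with continued fraction $d_0/a_0$ as a further branch, and define $b$ by \eqref{eq:det}.

\subsection{Unimodular branches}
If all $d_i=1$, then $b=1+\sum_ia_i$. Put $G_i=\{n\ge0:N_i(n)<0\}$. Theorem (A) becomes
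$$p_g(X,0)\le\sum_i\Big(\s(\cT_i)+\sum_{n\in G_i}n\Big)+\sum_{i<j}|G_i||G_j| .$$

First take two branches, each consisting of a $(-1)$-vertex $u_i$ with legs $-2$ and $-3$. Then $b=13$ and $G_i=\{1\}$. We recover the bound $p_g\le3$ of \cite{NO2}.

Next let $\cT_1$ be a $(-1)$-vertex $u_1$ with legs $-2,-3,-7$. This graph is not rational, and $\s(\cT_1)=1$. Let $\cT_2$ be a $(-1)$-vertex $u_2$ with legs $-2$ and $(-3,-2,-2,-2,-2,-2)$. Then $b=69$. The set $G_1$ consists of the $22$ gaps of $\langle6,14,21\rangle$, whose sum is $350$. The set $G_2$ consists of the $6$ gaps of $\langle2,13\rangle$, whose sum is $36$. So every analytic structure satisfies
$$p_g\le1+350+36+132=519.$$

A graph containing a $(-1)$-vertex of valency at least three is never rational, so this graph is not almost rational. Its semigroup conditions are $43\in\langle2,13\rangle$ and $27\in\langle6,14,21\rangle$, and both hold. Hence $519$ is the exact maximum.

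\subsection{The hypotheses}
The assumption $\det(\cT)=1$ cannot be dropped. The superisolated counterexamples of \cite{LMN} have a centre, since all the branches at the vertex of the tangent cone are rational.

The centre assumption enters through Lemmas \ref{lem:coef} and \ref{lem:layer}. The second of these ensures that $\Phi$ in \eqref{eq:eps} is congruent to $1$ modulo a local coordinate $y$ of $C$. This is why the coefficient of $y^j$ in $\Phi^\kappa$ has degree at most $j$. When a bad vertex is farther from $v$ we do not have this estimate, and our argument does not decide the conjecture.

\end{document}
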